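\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\Z}{\mathbb Z}
\newcommand{\M}{\mathrm M}
\newcommand{\B}{\mathrm B_0}
\newcommand{\GU}{\Gamma_{\mathrm u}}
\newcommand{\gen}[1]{\langle #1\rangle}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\CT}{CT}

\title{Central commutators and the exponent of the\\ Schur multiplier of a solvable group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For a finite $p$-group of exponent $e$ and derived length $d$, Sambonet bounded the exponent of the Schur multiplier by $e^d$, with a further factor $2^{d-1}$ if $p=2$. We prove that it divides $p^d e^{\lfloor(2d+1)/3\rfloor}$. The main step is that three consecutive factors of the derived series contribute only $e^2$, up to a constant, to the exponent of the unitary cover. We also construct groups of derived length three whose multiplier has exponent larger than $e^{7/6}$, so that no bound of the form $C(p,d)\cdot e$ holds for $d\geq3$.
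\end{abstract}

\section{Introduction}
The Schur multiplier $\M(G)$ of a finite group $G$ embeds in the derived subgroup of a suitable central extension of $G$. Hence its exponent can be estimated by studying powers in central extensions. We are concerned with estimates in terms of $e=\exp G$. By restriction to Sylow subgroups, it is enough to consider $p$-groups.

\subsection{Bounds which are linear in exp G}
The divisibility $\exp\M(G)\mid e$ holds for abelian groups and for many other families. Recently Z.~Xing and S.~Zheng proved it for $p$-groups of class at most $2p-2$, with $p$ odd \cite[Th.~1.1]{xz}. It fails in general, as shown by A.~J.~Bayes, J.~Kautsky and J.~W.~Wamsley for $e=4$ \cite{bkw}, and by M.~Vaughan-Lee for $e=5$ and $e=9$ \cite{vl}.

A linear bound survives when the nilpotency class $c$ is fixed: for odd $p$, P.~Komma and V.~Z.~Thomas showed that $\exp\M(G)$ divides $p^{\lceil\log_p(c+1)\rceil-1}e$ \cite[Cor.~3.2]{kt}. For metabelian groups, P.~Moravec proved that the exponent of the Bogomolov multiplier $\B(G)$ divides $e$ \cite{mor19}.

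\subsection{Bounds in terms of the derived length}
For derived length $d\geq2$, Moravec obtained the bound $e^{2(d-1)}$ \cite[Th.~2.13]{mor07}. N.~Sambonet lowered it to
\begin{equation}\label{eq sambonet}
\exp\M(G)\ \ \Big|\ \ \begin{cases}2^{d-1}e^d&p=2\\ e^d&p>2\end{cases}
\end{equation}
by means of the unitary cover $\GU(G)$, a canonical central extension whose exponent is submultiplicative along normal series \cite[Th.~1, Th.~2]{sam}. In his proof each abelian factor contributes $e$, or $2e$ if $p=2$.

Related bounds for the exterior square are given in \cite{akt}. For groups of odd prime exponent $p$ the bound $p^{d-1}$ is known, see \cite[\S4]{thomas}. For the higher homology groups $H_n(G,\Z)$, Moravec has obtained the bound $e^{1+n(d-1)}$ \cite{mor26}. In all these results the power of $e$ grows at least as fast as $d$.

\section{Results}
Throughout, $e=p^k$ with $k\geq1$. Our main result removes one third of the factors $e$ from \eqref{eq sambonet}.

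\begin{thm}\label{thm length}
Let $G$ be a group of exponent dividing $e$ and derived length at most $d$, where $d\geq2$, and put $s=\lfloor(d+1)/3\rfloor$. Then every central extension $\Gamma$ of $G$ satisfies
\[
\exp\Gamma'\ \ \Big|\ \ \begin{cases}2^{d}\,e^{d-s}&p=2\\ p^{2s-1}e^{d-s}&p>2\end{cases}
\qquad\text{where}\quad d-s=\Big\lfloor\frac{2d+1}3\Big\rfloor .
\]
In particular, if $G$ is finite, the same bound holds for $\exp\M(G)$.
\end{thm}

\emph{Comparison with \eqref{eq sambonet}}: for $p=2$ the ratio of the new bound to the old one is $2/e^s$, so there is an improvement for every nonabelian group. For $p>2$ the ratio is $p^{2s-1}/e^s$, so there is an improvement for every $d\geq2$ as soon as $e\geq p^2$. Nothing is gained for $e=p$.

The saving comes from treating the derived series three steps at a time. Put
\[
\ell=4\ \text{ if }p=2,\qquad \ell=p\ \text{ if }p>2 .
\]

\begin{thm}\label{thm three}
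Let $G$ be a group of exponent dividing $e$ and derived length at most $3$. Then $g\mapsto g^{p\ell e^2}$ is an endomorphism of every central extension of $G$. If $G$ is finite, then
\[
\exp\GU(G)\ \ |\ \ p\ell e^2 .
\]
\end{thm}

Submultiplicativity alone gives $e^3$ here, or $8e^3$ if $p=2$. In the proof of Theorem \ref{thm three}, a first factor $\ell e$ removes the last term of the derived series. At the same time it makes the extension \emph{commutativity preserving}, meaning that its kernel contains no nontrivial commutator. A second factor $pe$ then removes both remaining terms, because in a metabelian extension of this kind the error in the identity $(xy)^{pe}=x^{pe}y^{pe}$ is a single commutator. The two steps are the following lemmas.

\begin{lem}\label{lem abelian}
Let $\Gamma$ be a central extension of a group $G$ of exponent dividing $e$, and let $\tilde N$ be the preimage of an abelian normal subgroup $N$ of $G$.
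\begin{enumerate}[i)]
\item $(gn)^{\ell e}=g^{\ell e}n^{\ell e}$ for all $g\in\Gamma$ and $n\in\tilde N$.
\item If $x,y\in\Gamma$ and $[x,y]\in\tilde N$, then $[x,y]^{\ell e}=1$.
\end{enumerate}
\end{lem}

\begin{lem}\label{lem metabelian}
Let $\Gamma$ be a commutativity preserving central extension of a metabelian group of exponent dividing $e$. Then $g\mapsto g^{pe}$ is an endomorphism of $\Gamma$.
\end{lem}

Granting these statements, Theorem \ref{thm length} follows from an elementary reduction, Lemma \ref{lem reduction} in \S\ref{sec extensions}.

\begin{proof}[\bf Proof of Theorem \ref{thm length}]
For $d=2$, apply Lemma \ref{lem abelian} with $N=G'$. The $\ell e$-th power map is a homomorphism on $\tilde N\geq\Gamma'$ and kills every commutator. Thus $\exp\Gamma'$ divides $\ell e$, as required.

For $d=3,4$, let $N=G^{(d-1)}$. The subgroup $\tilde N'$ is central of exponent dividing $e$. Hence the $t$-th power map is an endomorphism of $\tilde N$, with $t=e$ if $p>2$ and $t=2e$ if $p=2$. By Lemma \ref{lem reduction}, the bound for $d-1$ multiplied by $t$ is a bound for $d$.

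For $d\geq5$, let $N=G^{(d-3)}$. By Theorem \ref{thm three} and Lemma \ref{lem reduction}, the bound for $d-3$ multiplied by $p\ell e^2$ is a bound for $d$. This factor is $8e^2$ if $p=2$ and $p^2e^2$ if $p>2$, which gives the stated values.
\end{proof}

\begin{cor}\label{cor}
Let $G$ be a finite solvable group of derived length $d\geq2$.
\begin{enumerate}[i)]
\item If $r$ is the product of the primes dividing $|G|$, then $\exp\M(G)$ divides $r^d(\exp G)^{\lfloor(2d+1)/3\rfloor}$.
\item If $G$ is a $p$-group of exponent $e$, then $\exp\B(G)$ divides $p^{d-1}e^{\lfloor2d/3\rfloor}$.
\end{enumerate}
\end{cor}

The strongest statement one could hope for is a bound $C(p,d)\cdot e$, in analogy with the case of fixed class. Such a bound holds for $d\leq2$ by Theorem \ref{thm length}. It fails for every larger $d$.

\begin{thm}\label{thm lower}
For every prime $p$ there are finite $p$-groups $G$ of derived length $3$ and arbitrarily large exponent such that
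\[
\exp\M(G)>(\exp G)^{7/6}.
\]
\end{thm}

Thus, for fixed $p$ and $d\geq3$, the best possible power of $e$ lies between $7/6$ and $\lfloor(2d+1)/3\rfloor$. We do not determine it, and we do not know whether it is $o(d)$.

We fix notation in \S\ref{sec background} and prove the upper bounds in \S\ref{sec upper}. The groups of Theorem \ref{thm lower} are constructed in \S\ref{sec weights} and \S\ref{sec lower}.

\section{Background}\label{sec background}
We write $x^y=y^{-1}xy$ and $[x,y]=x^{-1}y^{-1}xy$. A \emph{commutator} always means a single element $[x,y]$.

\subsection{Central extensions}\label{sec extensions}
A central extension of $G$ is a group $\Gamma$ with a central subgroup $Z$, the kernel, such that $\Gamma/Z=G$. The preimage of a subgroup $N\leq G$ is denoted by $\tilde N$. For a finite group $G$ we use the following facts.
\begin{enumerate}[a)]
\item There is a central extension with $\M(G)\simeq Z\leq\Gamma'$ (Schur). If $G=F/W$ with $F$ free, then $\M(G)\simeq(W\cap F')/[W,F]$ (Hopf).
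\item There is a commutativity preserving central extension with $\B(G)\simeq Z\leq\Gamma'$. This is due to U.~Jezernik and Moravec \cite[Th.~4.2]{jm}, who developed the theory of these extensions.
\item The unitary cover $\GU(G)$ is generated by elements of order dividing $\exp G$. Indeed, by its definition in \cite{sam} it has a section $\phi$ with $\phi(g)^{o(g)}=1$. Its kernel is dual to a finite group of cocycles, and $\phi(g)\phi(h)\phi(gh)^{-1}$ is the evaluation at $(g,h)$. The evaluations separate cocycles, so they generate the kernel.
\end{enumerate}
The next lemma is a form of \cite[Th.~2\,i)]{sam} in terms of power maps.

\begin{lem}\label{lem reduction}
Let $\Gamma$ be a central extension of $G$, let $N\trianglelefteq G$, and let $t$ be a multiple of $\exp N$. Suppose that $n\mapsto n^t$ is an endomorphism of $\tilde N$, with kernel $N_0$. Then $\Gamma/N_0$ is a central extension of $G/N$, and $\exp\Gamma'$ divides $t\cdot\exp(\Gamma/N_0)'$.
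\end{lem}
\begin{proof}
For $n\in\tilde N$ and $g\in\Gamma$ we have $[n,g]^t=n^{-t}(n^t)^g=1$, since $n^t$ is central. Hence $[\tilde N,\Gamma]\leq N_0$. The last assertion holds because $\exp N_0$ divides $t$.
\end{proof}

\subsection{Norm elements}
Abelian normal subgroups are regarded as right modules and written additively. In the integral group ring put
\[
S(g)=\sum_{i=0}^{e-1}g^i,\qquad D(g)=\sum_{i=0}^{e-1}i\,g^i .
\]
If $a$ lies in an abelian normal subgroup, then
\begin{equation}\label{eq norm}
g^{-e}(ga)^e=aS(g),\qquad [a,g]=a(g-1).
\end{equation}

\begin{lem}\label{lem digits}
Let $A$ be a $\gen g$-module on which $g^e$ acts trivially. Suppose that $AS(x)=0$ for every $x\in\gen g$. Then $pD(g)$ and $(g-1)D(g)$ annihilate $A$.
\end{lem}
\begin{proof}
We may assume $g^e=1$. Expand $0\leq i<e$ in base $p$ as $i=\sum_{j=1}^kp^{j-1}a_j(i)$. The digit $a_j(i)$ depends only on $i$ modulo $p^j$, and $S(g^{p^j})=p^j\sum_{m<e/p^j}g^{mp^j}$. Therefore
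\[
pD(g)=\sum_{j=1}^k\Big(\sum_{i<p^j}a_j(i)g^i\Big)S(g^{p^j}).
\]
Moreover $(g-1)D(g)=e-S(g)=S(1)-S(g)$.
\end{proof}

\section{Method}
\subsection{Proof of the upper bounds}\label{sec upper}

\begin{proof}[\bf Proof of Lemma \ref{lem abelian}]
Write the kernel $Z$ additively. Commutation in $\tilde N$ induces an alternating $G$-invariant bilinear map $\gen{\ ,\ }:N\times N\to Z$, which is annihilated by $e$. Since $G$ has exponent dividing $e$, \eqref{eq norm} shows that every $S(g)$ annihilates $N$. So Lemma \ref{lem digits} applies to $N$ and to every $g$.

For $g\in\Gamma$ and $n\in\tilde N$, put $n_i=n^{g^i}$ and
\[
f_g(n)=g^{-e}(gn)^e=n_{e-1}\cdots n_1n_0\ \in Z .
\]
Collecting the conjugates of $n$ to the left in $f_g(nm)$ gives
\begin{equation}\label{eq polar}
f_g(nm)=f_g(n)+f_g(m)+\beta_g(n,m),
\end{equation}
where
\[
\beta_g(n,m)=\sum_{0\leq j<i<e}\gen{mg^i,ng^j}=\sum_{t=1}^{e-1}(e-t)\gen{mg^t,n}=\gen{n,mD(g)} .
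\]
By Lemma \ref{lem digits}, we have $p\beta_g=0$ and $\beta_g(n,m^g)=\beta_g(n,m)$. Also $\beta_g$ is symmetric, because $f_g(nm)-f_g(mn)=e\gen{n,m}=0$.

Now let $u=g^p$. Since $g$ commutes with $u$ and the values of $f_u$ are central, $f_u$ and $\beta_u$ are invariant under conjugation by $g$. Raise $(gn)^p=u\,n_{p-1}\cdots n_0$ to the $e$-th power and use \eqref{eq polar} for $u$. We obtain
\[
pf_g(n)=f_u(n_{p-1}\cdots n_0)=pf_u(n)+\sum_{t=1}^{p-1}(p-t)\,b_t,\qquad b_t=\beta_u(n_t,n_0).
\]
As $n_p=n_0^u$, the properties of $\beta_u$ give
\[
b_{p-t}=\beta_u(n_p,n_t)=\beta_u(n_t,n_p)=b_t .
\]
For odd $p$, the terms with indices $t$ and $p-t$ add up to $pb_t=0$. For $p=2$, the sum is $b_1$, and $2b_1=0$. In both cases $\ell f_g(n)=\ell f_{g^p}(n)$. After $k$ repetitions we reach the central element $g^e$, for which $f_{g^e}(n)=n^e$. This proves i).

For ii), apply i) to $x^y=x[x,y]$. Since $x^{\ell e}$ is central, we get $x^{\ell e}=x^{\ell e}[x,y]^{\ell e}$.
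\end{proof}

\begin{proof}[\bf Proof of Lemma \ref{lem metabelian}]
Let $Z$ be the kernel. Commutators of elements of $\Gamma'$ lie in $Z$, so they are trivial. Thus $A=\Gamma'$ is abelian, and it is a module for the commutative ring $\Z[\Gamma/\Gamma']$.

\emph{Step I: $AS(g)=0$ for every $g\in\Gamma$.} This step recovers Moravec's result on metabelian groups \cite{mor19}. Let $a\in A$. All $e$-th powers lie in $Z$, so $aS(g)$ and $ea$ lie in $Z$ by \eqref{eq norm}. Their difference is a commutator, since $g-1$ divides $S(g)-e$. Hence $aS(g)=ea$. In particular
\[
e[y,x]=[y,x]S(x)=[y,x^e]=0
\]
for all $x,y\in\Gamma$. So $eA=0$, and the claim follows.

\emph{Step II.} Fix $x,y\in\Gamma$. Put $c=[y,x]$ and $a_i=[y,x^i]=c(1+x+\dots+x^{i-1})$. Then
\[
(xy)^e=x^e(ya_{e-1})\cdots(ya_1)(ya_0)=x^ey^e\tau,\qquad\tau=\sum_{i=0}^{e-1}a_iy^i .
\]
The element $\tau$ lies in $Z$, being a product of $e$-th powers. Since $1+x+\dots+x^{i-1}\equiv i$ modulo $x-1$, there is $b\in A$ with
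\[
\tau=cD(y)+b(x-1).
\]
By Step I and Lemma \ref{lem digits} we have $p\,cD(y)=0$. Hence, in multiplicative notation, $\tau^p=[b^p,x]$. This is a commutator lying in $Z$, so it is trivial. As $x^e$, $y^e$ and $\tau$ are central, we conclude that $(xy)^{pe}=x^{pe}y^{pe}$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm three}]
Let $\Gamma$ be a central extension of $G$, and let $N=G''$. By Lemma \ref{lem abelian}\,i), the $\ell e$-th power map is an endomorphism of $\tilde N$. Let $N_0$ be its kernel. By Lemma \ref{lem reduction}, $\Gamma/N_0$ is a central extension of the metabelian group $G/N$. It is commutativity preserving by Lemma \ref{lem abelian}\,ii).

So for $x,y\in\Gamma$, Lemma \ref{lem metabelian} gives
\[
(xy)^{pe}=x^{pe}y^{pe}n\qquad\text{with }n\in N_0 .
\]
The elements $x^{pe}$ and $y^{pe}$ are central in $\Gamma$, and $n^{\ell e}=1$. Raising to the power $\ell e$ proves the first assertion. The second follows from fact c) of \S\ref{sec extensions}.
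\end{proof}

\begin{proof}[\bf Proof of Corollary \ref{cor}]
The bound of Theorem \ref{thm length} divides $p^de^{\lfloor(2d+1)/3\rfloor}$. The latter number is also a multiple of $\exp\Gamma'$ when $d\leq1$. Now i) follows because the $p$-part of $\M(G)$ embeds in the multiplier of a Sylow $p$-subgroup.

For ii), take $\Gamma$ as in fact b), and let $N=G^{(d-2)}$. Lemma \ref{lem metabelian} applies to $\tilde N$, so Lemma \ref{lem reduction} applies with $t=pe$. Hence $\exp\Gamma'$ divides $pe\cdot p^{d-2}e^{\lfloor(2d-3)/3\rfloor}$.
\end{proof}

\subsection{Weights on a grid}\label{sec weights}
For Theorem \ref{thm lower} we need to realize a given homogeneous function by the power map of a metabelian group. Fix integers $n,R\geq2$, and put
\begin{gather*}
L=p^n,\qquad D_0=RnL^2,\\
D_1=D_0\lceil n+\log_pD_0\rceil,\qquad D_2=D_1\lceil n+\log_pD_1\rceil .
\end{gather*}
Let $Q$ be the least power of $p$ with $Q\geq LD_2$, and let $K=LQ$. A function on $V=\Z^R$ which is periodic modulo a power of $p$ is also regarded as a function on $\Z_p^R$, where $\Z_p$ denotes the $p$-adic integers.

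The estimate in the next proof is of the kind used by B.~Arsovski for $p$-adic Kakeya sets \cite{ars}.

\begin{lem}\label{lem interpolation}
Let $\Psi:V\to\Z/L$ be periodic modulo $L^2$. There are functions $A_0,\dots,A_{D_1}:V\to\Z/L$, periodic modulo $Q$, such that
\[
\sum_{j=0}^{D_1}A_j(u+jw)=\Psi(w)\qquad\text{for all }u,w .
\]
\end{lem}
\begin{proof}
Let $q=1+X$. Since $X^{L^2}\equiv q^{L^2}-1$ modulo $p$, the $nL^2$-th difference of $\Psi$ in each variable vanishes. So $\Psi$ is a linear combination of products $\prod_i\binom{w_i}{k_i}$ with $\sum k_i\leq D_0$.

We work in the ring of Laurent series $(\Z/L)((X))$, and write $\CT$ for the constant term. Let $1\leq i\leq m$, and let $p^v$ be the $p$-part of $i$. Then $q^i-1$ is a unit of $(\Z/L)[[X]]$ times $X^{p^v}(1+p\theta_i)$, where $\theta_i$ has a pole of order at most $m$. The $p$-parts of $1,\dots,m$ have sum at most $m(1+\log_pm)$. Since $p^n=0$, the product $\prod_{i=1}^m(q^i-1)$ is invertible, and its inverse has a pole of order at most $m(n+\log_pm)$.

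For $a\in\Z$, the Gaussian binomial coefficient
\[
G_m(a)=\prod_{i=1}^m\frac{q^{a-i+1}-1}{q^i-1}
\]
is a power series in $X$ with constant term $\binom am$. Expanding the numerator gives $G_m(a)=\sum_{j=0}^mC_{m,j}\,q^{ja}$, where the $C_{m,j}$ do not depend on $a$ and obey the above bound on the pole order.

Consequently $\prod_i\binom{w_i}{k_i}=\CT\prod_iG_{k_i}(w_i)$ is a sum of terms $\CT(C\,q^{\mu(w)})$, where $\mu$ is an integral linear form and $C$ has a pole of order at most $D_1$. It is therefore enough to treat the functions $\binom{\mu(w)}m$ with $m\leq D_1$. For these,
\[
\binom{\mu(w)}m=\CT\big(q^{\mu(u)}G_m(\mu(w))\big)=\sum_{j=0}^m\CT\big(C_{m,j}\,q^{\mu(u+jw)}\big).
\]
Take $A_j(u)=\CT(C_{m,j}\,q^{\mu(u)})$ for $j\leq m$, and $A_j=0$ otherwise. These functions are periodic modulo $Q$, because the pole order of $C_{m,j}$ is at most $D_2$, and $L$ divides $\binom Qi$ for $1\leq i\leq D_2$.
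\end{proof}

Consider the grid with vertex set $V$ and an oriented edge from each vertex in each of the $R$ coordinate directions. Let $\mathcal C$ be its group of integral $1$-chains, and let $T_w$ denote translation by $w$.

Let $\mathcal X$ be the set of vectors of $V/LV$ having a unit coordinate. Suppose that $\bar h:\mathcal X\to\Z/L$ satisfies $\bar h(\varepsilon w)=\varepsilon\bar h(w)$ for all units $\varepsilon$. It defines $h:V\to\Z/L$ by
\begin{equation}\label{eq homogeneous}
h(0)=0,\qquad h(p^vw)=p^v\bar h(w)\quad\text{for }w\notin pV .
\end{equation}

\begin{lem}\label{lem weights}
For such $h$ there is a homomorphism $\wt:\mathcal C\to\Z/L$, invariant under translation by $KV$, with the following property. For every $w\in V$, every chain $\gamma$ with boundary $[w]-[0]$ and every cycle $\zeta$,
\[
\sum_{m=0}^{K-1}\wt(T_{mw}\gamma)=h(w),\qquad\sum_{m=0}^{K-1}m\wt(T_{mw}\zeta)=0 .
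\]
\end{lem}
\begin{proof}
For $1\leq i\leq R$, put $\Psi_i(Lw)=\bar h(w)$ if the first unit coordinate of $w$ is the $i$-th one, and put $\Psi_i=0$ at all other points. Then $\Psi_i$ is periodic modulo $L^2$, and \eqref{eq homogeneous} gives
\begin{equation}\label{eq sectors}
h(w)=\sum_{i:\ L\nmid w_i}w_i\,\Psi_i(Lw/w_i).
\end{equation}
Let $A_{i,j}$ be the functions given by Lemma \ref{lem interpolation} for $\Psi_i$. Give the edge leaving $u$ in direction $i$ the weight
\[
\omega_i(u)=\begin{cases}A_{i,j}(u)&\text{if }u_i\equiv jL\bmod K\text{ with }0\leq j\leq D_1,\\0&\text{otherwise.}\end{cases}
\]
This is unambiguous since $D_1<Q$, and it defines $\wt$. Fix $w$, and consider
\[
\sigma_i(u)=\sum_{m=0}^{K-1}\omega_i(u+mw),\qquad\sigma_i'(u)=\sum_{m=0}^{K-1}m\,\omega_i(u+mw).
\]

If $L\mid w_i$, the summands have period $Q$ in $m$. Both sums are then multiples of $K/Q=L$, so they vanish.

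Otherwise let $p^v<L$ be the $p$-part of $w_i$. Both sums vanish unless $p^v\mid u_i$, in which case we put $m_0=-u_i/w_i\in\Z_p$. The congruence $u_i+mw_i\equiv jL$ has $p^v$ solutions modulo $K$, all congruent to $m_0+jL/w_i$ modulo $Q$. Hence
\[
\sigma_i(u)=p^v\sum_jA_{i,j}(u+m_0w+jLw/w_i)=p^v\,\Psi_i(Lw/w_i).
\]
Also $\sigma'_i(u)=m_0\sigma_i(u)$, because $p^vjL/w_i\equiv0$ modulo $L$.

In all cases $\sigma_i$ and $\sigma_i'$ depend on $u$ only through $u_i$. So the contribution of the edges in direction $i$ can be computed after projecting a chain to the $i$-th axis. The cycle $\zeta$ projects to zero, which gives the second formula. The chain $\gamma$ projects to the segment from $0$ to $w_i$. If $L\nmid w_i$, this segment has $w_i/p^v$ edges, counted with sign, whose initial point is divisible by $p^v$. The first formula now follows from \eqref{eq sectors}.
\end{proof}

\subsection{Proof of the lower bound}\label{sec lower}
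As in the examples of \cite{bkw,vl}, the element of large order in the multiplier will be a defining relator which is a product of commutators.

\begin{proof}[\bf Proof of Theorem \ref{thm lower}]
Let $F_1$ be free on $x_1,y_1,\dots,x_n,y_n$, and let $z_1=\prod_i[x_i,y_i]$. Let $N_1$ be the kernel of a surjection from $F_1$ onto $P=(\Z/p)^n$, and let $\mathcal T$ be a transversal for $N_1$ in $F_1$.

Regard $F_1$ as the fundamental group of a surface of genus $n$ with boundary $z_1$. Then $N_1$ corresponds to a cover with $L=p^n$ sheets, whose boundary components are the $z_1^g$ for $g\in\mathcal T$. These elements span a direct summand of $N_1/N_1'$, subject only to the relation that their sum is zero. The quotient $V$ by this summand is a $P$-module, free abelian of rank $R=2+L(2n-2)$. Let $\pi:N_1\to V$ be the projection. We use the notation of \S\ref{sec weights} with these $n$ and $R$, and we put $\kappa=p^3$.

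\emph{Step I: a class function.}
By the above there is a homomorphism $\lambda:N_1\to\Z$ with $\lambda(z_1^g)\equiv1$ modulo $L$ for all $g\in\mathcal T$. For $g\in P$, the map $b\mapsto\lambda(b^g)-\lambda(b)$ induces a homomorphism $\lambda_g:V\to\Z/L$. The group $P\times(\Z/L)^\times$ acts on $\mathcal X\times\Z/L$ by
\[
(w,a)^{(g,\varepsilon)}=\big(\varepsilon w^g,\ \varepsilon(a+\kappa\lambda_g(w))\big).
\]

Let $H$ be the stabilizer of some $w\in\mathcal X$. It acts affinely on the fibre $\Z/L$ over $w$, and the obstruction to a fixed point is $\kappa$ times a class in $H^1(H,\Z/L)$. The group $H$ embeds in $P$, so it is elementary abelian, and the kernel $H_0$ of $H\to(\Z/L)^\times$ has index at most $p^2$. Since $p$ annihilates $H^1(H_0,\Z/L)=\mathrm{Hom}(H_0,\Z/L)$, restriction and corestriction show that $\kappa$ annihilates $H^1(H,\Z/L)$. So a fixed point exists.

Choosing one fixed point for each orbit on $\mathcal X$, we obtain an equivariant section $w\mapsto(w,\bar h(w))$. The function $h$ given by \eqref{eq homogeneous} satisfies $h(w^g)-h(w)=\kappa\lambda_g(w)$. Therefore
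\[
f(b)=\kappa\lambda(b)-h(\pi(b))\ \in\Z/L
\]
is invariant under conjugation by $F_1$.

Let $F$ be the free group obtained by adjoining two generators $\xi,\eta$ to $F_1$. Let $N$ be the preimage of $N_1$ under the retraction $F\to F_1$ which kills $\xi$ and $\eta$. Extend $\lambda$, $\pi$ and $f$ to $N$ through the retraction, so that $f$ is $F$-invariant. The group $N$ is the free product of $N_1$ and the free group on the $\xi^g,\eta^g$ with $g\in\mathcal T$. Put
\[
z=z_1[\xi,\eta]\ \in N\cap F' .
\]

\emph{Step II: two homomorphisms of $N$.}
Let $E_0=\Z\times\Z\times L^{-1}\Z$, with product
\[
(\alpha,\beta,c)(\alpha',\beta',c')=(\alpha+\alpha',\ \beta+\beta',\ c+c'+\alpha\beta').
\]
Define $\rho_0:N\to E_0$, for $b\in N_1$ and $g\in\mathcal T$, by
\begin{gather*}
\rho_0(b)=(0,0,\kappa\lambda(b)/L),\\
\rho_0(\xi^g)=\big(\kappa(1-\lambda(z_1^g))/L,\,0,\,0\big),\qquad\rho_0(\eta^g)=(0,1,0).
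\end{gather*}
Then $\rho_0(z^g)$ is the central element $(0,0,\kappa/L)$ for $g\in\mathcal T$, hence for all $g\in F$.

If $b\in N$ and $\rho_0(b)=(\alpha,\beta,c)$, then $\kappa\mid\alpha$ and $c\equiv\kappa\lambda(b)/L$ modulo $\Z$. So the last coordinate of $\rho_0(b^K)$ is
\begin{equation}\label{eq power0}
Kc+\binom K2\alpha\beta\ \equiv\ K\kappa\lambda(b)/L\pmod{K\Z}.
\end{equation}

Let $E_1$ consist of the tuples $(\gamma,\zeta,w,j)$, where $w\in V$, $j\in\Z$, the chain $\gamma$ has boundary $[w]-[0]$, and $\zeta$ is a cycle. With the product
\[
(\gamma,\zeta,w,j)(\gamma',\zeta',w',j')=\big(\gamma+T_w(\gamma'+j\zeta'),\ \zeta+T_w\zeta',\ w+w',\ j+j'\big)
\]
it is a subgroup of $(\mathcal C\oplus\mathcal C)\rtimes(V\times\Z)$, so it is metabelian.

Define $\rho_1:N\to E_1$ as follows. Send each element $b$ of a free basis of $N_1$ to some $(\gamma_b,0,\pi(b),0)$. For $g\in\mathcal T$ we then have $\rho_1(z_1^g)=(\zeta_g,0,0,0)$ with $\zeta_g$ a cycle. Put
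\[
\rho_1(\xi^g)=(0,\zeta_g,0,0),\qquad\rho_1(\eta^g)=(0,0,0,1).
\]
The commutator of these two elements is $(-\zeta_g,0,0,0)$. Thus $\rho_1(z^g)=1$ for $g\in\mathcal T$, hence for all $g\in F$.

If $\rho_1(b)=(\gamma,\zeta,w,j)$, then $w=\pi(b)$. By Lemma \ref{lem weights}, the first coordinate of $\rho_1(b^K)$ has weight
\begin{equation}\label{eq power1}
\sum_{m=0}^{K-1}\wt\big(T_{mw}(\gamma+mj\zeta)\big)=h(\pi(b)).
\end{equation}

\emph{Step III: the group.}
Let $W$ be generated by $N''$, the powers $b^K$ with $b\in N$, and the conjugates of $z$ in $F$. It is normal in $F$. The group $G=F/W$ is finitely generated, has derived length at most $3$, and has exponent dividing $pK$. So it is a finite $p$-group.

On $W$ the coordinates $\alpha$, $w$ and $j$ of $\rho_0$ and $\rho_1$ are divisible by $K$. Hence
\[
\varphi(b)=\frac{c(b)}K-\frac{\wt(\gamma(b))}L
\]
defines a homomorphism $\varphi:W\to\mathbb Q/\Z$, where $c(b)$ is the last coordinate of $\rho_0(b)$ and $\gamma(b)$ is the first coordinate of $\rho_1(b)$. Since $E_0$ and $E_1$ are metabelian, and by \eqref{eq power0} and \eqref{eq power1},
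\[
\varphi(N'')=0,\qquad\varphi(b^K)=f(b)/L,\qquad\varphi(z^g)=\kappa/(KL).
\]
These values are invariant under conjugation by $F$, so $\varphi$ vanishes on $[W,F]$. As $z\in W\cap F'$, Hopf's formula gives
\[
\exp\M(G)\geq KL/p^3 .
\]

For fixed $p$ we have $D_0=O(n^2L^3)$ and $D_2=O(n^4L^3)$, hence $K=O(n^4L^5)$. For all large $n$ it follows that
\[
\exp\M(G)>(pK)^{7/6}\geq(\exp G)^{7/6}.
\]
Finally, $\exp\M(G)/\exp G\geq L/p^4$ tends to infinity. By Theorem \ref{thm length}, $\exp G$ therefore tends to infinity, and $G$ is not metabelian for large $n$.
\end{proof}

\end{document}
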